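\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hreg}{\tilde{\mathcal{H}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gen}{\mathcal{A}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ddb}{\partial_\xi\bar\partial_\xi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Siegel Brownian motion from a K\"ahler potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J65, 60B20, 32M15}
\keywords{Siegel half-space, Dyson Brownian motion, K\"ahler potential,
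characteristic polynomial}

\begin{abstract}
For each $\beta\in(0,\infty]$, Menon and Yu constructed a diffusion in the
Siegel half-space whose cross-ratio eigenvalues $\tanh^2(\sigma^k/2)$ obey
\[
\ud\sigma_t=\tfrac12\nabla S(\sigma_t)\,\ud t+\sqrt{2/\beta}\,\ud W_t .
\]
They found $S$ explicitly and identified it with the logarithm of the volume of
an isospectral set. We give a short proof of both results. The logarithm of the
characteristic polynomial $\prod_k(s-\cosh\sigma^k)$ is a difference of two
K\"ahler potentials, so its complex Hessian is an explicit rational function
of $s$. The double poles of this function give the noise and its residues give
the drift. The proof uses no group action, polar coordinates, root system or
perturbation of eigenvectors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline}
Menon and Yu~\cite{MY} recently carried the geometric matrix model for Dyson
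Brownian motion of~\cite{HIM} over to a curved space. The purpose of this note
is to derive their theorems from one identity for a determinant.

The space is the Siegel half-space $\HH$ of complex symmetric $n\times n$
matrices $Z=X+\ii Y$ with $Y\succ0$. A tangent vector at $Z$ is a complex
symmetric matrix $\xi$, and its length is given by
\begin{equation}\label{eq:metric}
|\xi|^2=\Tr(Y^{-1}\xi\,Y^{-1}\bar\xi).
\end{equation}
The observables are the eigenvalues $\lambda^1\le\dots\le\lambda^n$ of Siegel's
cross-ratio~\cite{Siegel}
\[
\mathfrak R=\mathfrak R(Z,\ii I)
=(Z-\ii I)(Z+\ii I)^{-1}(\bar Z+\ii I)(\bar Z-\ii I)^{-1}.
\]
They lie in $[0,1)$ by Lemma~\ref{lem:pencil} below, so we may write
$\lambda^k=\tanh^2(\sigma^k/2)$ with $\sigma^k\ge0$. Set
\[
\Sigma=\{\sigma\in\R^n : 0<\sigma^1<\dots<\sigma^n\},\qquad
\Hreg=\{Z\in\HH : \sigma(Z)\in\Sigma\}.
\]
\emph{Siegel Brownian motion} is the solution in $\Sigma$ of
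\begin{equation}\label{eq:sbm}
\ud\sigma^k_t=\frac12\Big(\coth\sigma^k_t+\sum_{l\ne k}
\frac{\sinh\sigma^k_t}{\cosh\sigma^k_t-\cosh\sigma^l_t}\Big)\ud t
+\sqrt{\frac2\beta}\,\ud W^k_t,\qquad 1\le k\le n,
\end{equation}
where $W$ is an $n$-dimensional standard Wiener process. Writing
$D_k=\partial/\partial\sigma^k$, the drift is $\frac12D_k\log h$, with
\begin{equation}\label{eq:h}
h(\sigma)=\prod_k\sinh\sigma^k\prod_{k<l}(\cosh\sigma^l-\cosh\sigma^k).
\end{equation}

\subsection{Circles in the hyperbolic plane}
The idea is visible when $n=1$. Then $\sigma$ is the distance from $z$ to
$\ii$, the Laplacian is $\Delta=4y^2\partial\bar\partial$, and
$x=\cosh\sigma=(|z|^2+1)/(2y)$. Hyperbolic circles are Euclidean circles: for a
real parameter $s>x$,
\[
2y\,(s-x)=s^2-1-|z-\ii s|^2 .
\]
Up to a constant factor, $\log y$ is a potential for the Poincar\'e metric of
the half-plane, and the logarithm of the right side is a potential for the
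Poincar\'e metric of a disk. Both are easy to differentiate. Computing
$-\Delta\log(s-x)$ by the chain rule and also from these potentials gives
\[
\frac{\Delta x}{s-x}+\frac{|\grad x|^2}{(s-x)^2}=\frac{s^2-1}{(s-x)^2}-1 .
\]
The pole at $s=x$ shows that $|\grad x|^2=x^2-1$ and $\Delta x=2x$. That is,
$|\grad\sigma|=1$ and $\Delta\sigma=\coth\sigma$.

\subsection{General principles}
For general $n$ we replace $s-x$ by a characteristic polynomial and the disk by
a matrix ball. There are then $n$ poles, and they yield the following
statement, which contains all the geometry we need.

\begin{proposition}\label{prop:main}
On $\Hreg$ the vector fields $L_k=\grad\sigma^k$ are orthonormal, and
$\Delta\sigma^k=(D_k\log h)(\sigma)$.
\end{proposition}

The formula is not new. It amounts to the classical expression for the radial
part of the Laplacian of a symmetric space $G/K$, which is derived from the
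polar decomposition and the restricted roots~\cite[Ch.~II, \S3]{Helgason}. The
corresponding diffusions are radial Heckman--Opdam processes~\cite{Schapira}.
Mundo~\cite{Mundo} constructs such processes geometrically in the language of
root systems, with $\HH$ among his examples. Baudoin and Reber~\cite{BR} treat
Brownian motion (the case $\beta=2$) on bounded symmetric domains using the
Peirce decomposition and the polar integration formula. The proof in~\cite{MY}
passes to the matrix disk, builds a frame of $n(n+1)$ vector fields from the
Takagi factorization, computes their covariant derivatives, and then finds the
volume of the orbits in a further calculation.

Our proof does without these structures. It needs the spectral theorem for one
Hermitian matrix, the derivative of $\log\det$, and the fact that a K\"ahler
Laplacian has no first-order terms. No angular variable is introduced, and the
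volume formula is a consequence of Proposition~\ref{prop:main}.

\subsection{The matrix model}
Let $\OO_\lambda\subset\Hreg$ be the set on which the spectrum of
$\mathfrak R$ equals $\lambda$. By Proposition~\ref{prop:main} it is a
submanifold whose normal space is spanned by $L_1,\dots,L_n$. Siegel showed
that it is an orbit of the stabilizer of $\ii I$, but we never use this. Let
$P$ and $P^\perp$ be the orthogonal projections onto its tangent and normal
spaces. Given $\beta\in(0,\infty]$ and $Z_0\in\Hreg$, the model of~\cite{MY} is
\begin{equation}\label{eq:model}
\ud Z_t=P_{Z_t}(\ud\boldsymbol B_t)
+\sqrt{\frac2\beta}\,P^\perp_{Z_t}(\ud\boldsymbol B_t),
\end{equation}
where $\boldsymbol B$ stands for Brownian motion on $\HH$. The meaning of this
equation is recalled in Section~\ref{sec:sde}. It has a unique strong solution
in $\Hreg$ up to a maximal time $\tau_\beta$. The next two statements are
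Theorems 1 and 2 of~\cite{MY}.

\begin{theorem}\label{thm:1}
There is a standard Wiener process $W$ in $\R^n$ such that
$\sigma_t=\sigma(Z_t)$, $0\le t<\tau_\beta$, is the unique maximal strong
solution of~\eqref{eq:sbm} driven by $W$. In particular, $\sigma(Z_t)$ has the
law of Siegel Brownian motion on its whole interval of existence.
\end{theorem}

\begin{theorem}\label{thm:2}
The entropy $S(\sigma)=\log\vol\OO_{\lambda(\sigma)}$ equals
$\log h(\sigma)+c_n$, where $c_n$ depends only on $n$. Hence~\eqref{eq:sbm} is
the equation
$\ud\sigma_t=\frac12\nabla S(\sigma_t)\,\ud t+\sqrt{2/\beta}\,\ud W_t$, with
$\nabla S$ the Euclidean gradient.
\end{theorem}

\begin{remark}
The arXiv version of~\cite{MY} states that $c_n>0$. This should be read as
$e^{c_n}>0$. We evaluate $c_n$ in Remark~\ref{rem:constant}, and it is negative
for large $n$.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Extracting eigenvalue dynamics from the
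characteristic polynomial is the method of Bakry and Zani~\cite{BZ}; see
also~\cite{BZr}. Lemma~\ref{lem:ball} is the classical formula for the
invariant metric of a matrix ball~\cite{Siegel,Hua}. The link between drift,
mean curvature and orbit volume is known in general~\cite{Pauwels,Pacini}.
Yu~\cite{Yu} also works with the function $\sum_k\log(s-\cosh\sigma^k)$, taking
the particle system as given and studying large $n$. Our contribution is to
recognize this function as a difference of K\"ahler potentials on $\HH$ and to
obtain the particle system from its poles. We are not aware of an earlier proof
along these lines.
\end{remark}

Section~\ref{sec:background} records two standard facts, and
Sections~\ref{sec:thm1} and~\ref{sec:thm2} prove the theorems. In
Section~\ref{sec:collision} we check that $\tau_\beta$ is the first collision
time and that it is infinite when $\beta\ge2$.

\section{Background: SDE and K\"ahler metrics}\label{sec:background}

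\subsection{SDE on manifolds}\label{sec:sde}
Let $V_a$, $1\le a\le n(n+1)$, be a smooth orthonormal frame on $\Hreg$. One
choice is $V_a=Y^{1/2}E_aY^{1/2}$, where the $E_a$ form a real orthonormal
basis at $\ii I$. Put $F=P+\sqrt{2/\beta}\,P^\perp$ and $F_a=FV_a$.
Equation~\eqref{eq:model} means
\begin{equation}\label{eq:strat}
\ud Z_t=\sum_a\Big(F_a\circ\ud B^a_t-\frac12\nabla_{F_a}F_a\,\ud t\Big),
\end{equation}
with $\nabla$ the Levi-Civita connection and $B^a$ independent standard Wiener
processes. The coefficients are smooth by Proposition~\ref{prop:main}. An SDE
with smooth coefficients has a unique strong solution up to a lifetime
$\tau_\beta$, and if $\tau_\beta<\infty$ the solution converges to infinity in
the one-point compactification of the manifold, here
$\Hreg$~\cite[\S1.2]{Hsu}. Since
$F_a(F_af)-(\nabla_{F_a}F_a)f=\Hess f(F_a,F_a)$, It\^o's formula for a smooth
function $f$ reads
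\begin{equation}\label{eq:ito}
\ud f(Z_t)=\sum_a(F_af)\,\ud B^a_t+\frac12\sum_a\Hess f(F_a,F_a)\,\ud t .
\end{equation}

The frame in~\cite{MY} consists of the $L_k$ and $n^2$ locally defined fields
tangent to $\OO_\lambda$. For that frame, \eqref{eq:strat} and their equation
differ only in the constant multiplying $\nabla_{L_k}L_k$, a field that
vanishes by~\eqref{eq:geodesic}. We use only the local
formula~\eqref{eq:ito}, so our argument applies to their frame as well as to
any other.

\subsection{The Laplacian of a K\"ahler metric}
Let $\partial_\xi f$ and $\bar\partial_\xi f$ denote the derivatives of
$f(Z+w\xi)$ with respect to $w$ and $\bar w$ at $w=0$. Suppose that a metric on
an open subset of $\C^m$ has a potential, meaning that $|\xi|^2=\ddb\Phi$ for a
smooth real function $\Phi$. Then the metric is K\"ahler, and at each point
\begin{equation}\label{eq:kahler}
\Delta f=4\sum_{j=1}^m\partial_{\xi_j}\bar\partial_{\xi_j}f
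\end{equation}
for any complex basis $\xi_1,\dots,\xi_m$ that is orthonormal for the Hermitian
form at that point; see~\cite{Moroianu} or~\cite[\S2.1]{BR}.

This applies to $\HH$ with $m=n(n+1)/2$. Indeed, $Y$ is linear in $(Z,\bar Z)$,
with $\partial_\xi Y=\xi/(2\ii)$ and $\bar\partial_\xi Y=-\bar\xi/(2\ii)$, so
\begin{equation}\label{eq:potential}
-4\,\ddb\log\det Y=\Tr(Y^{-1}\xi\,Y^{-1}\bar\xi)=|\xi|^2 .
\end{equation}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:thm1}
We first write the characteristic polynomial as a determinant, then
differentiate its logarithm and compare poles. It\^o's formula completes the
proof.

\subsection{The characteristic polynomial}
Since $\bar Z=Z^*$, the matrix $N=Z\bar Z+I$ is Hermitian. Diagonalize
$\frac12Y^{-1/2}NY^{-1/2}=U\Lambda U^*$, with $U$ unitary and
$\Lambda=\diag(x_1,\dots,x_n)$ in increasing order. With $G=Y^{1/2}U$ we have
\begin{equation}\label{eq:G}
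Y=GG^*,\qquad N=2G\Lambda G^* .
\end{equation}

\begin{lemma}\label{lem:pencil}
The eigenvalues of $\mathfrak R$ lie in $[0,1)$, and $x_k=\cosh\sigma^k$. The
set $\Hreg$ is open, and $\sigma:\Hreg\to\Sigma$ is smooth, onto and proper.
\end{lemma}

\begin{proof}
We have $(Z\pm\ii I)(Z\pm\ii I)^*=N\pm2Y=2G(\Lambda\pm I)G^*$. Hence $x_k\ge1$
and
\[
(Z+\ii I)\,\mathfrak R\,(Z+\ii I)^{-1}=(N-2Y)(N+2Y)^{-1}
=G(\Lambda-I)(\Lambda+I)^{-1}G^{-1}.
\]
Thus $\lambda^k=(x_k-1)/(x_k+1)$, which is equivalent to $x_k=\cosh\sigma^k$.
The $x_k$ are continuous, and they are smooth where they are distinct. The
point $Z=\ii\diag(e^{\sigma^k})$ is mapped to $\sigma$. Finally,
\begin{equation}\label{eq:trace}
2\sum_kx_k=\Tr(Y^{-1}N)=\Tr(Y+Y^{-1}+XY^{-1}X),
\end{equation}
and the right side has compact sublevel sets in $\HH$.
\end{proof}

For real $s$, let $A=2sY-N$. Using~\eqref{eq:G}, and then completing the
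square, we obtain two expressions for this matrix:
\begin{equation}\label{eq:A}
A=2G(sI-\Lambda)G^*=(s^2-1)I-T\bar T,\qquad T=Z-\ii sI .
\end{equation}
The first gives $\det A=\det(2Y)\prod_k(s-x_k)$. The second shows that
$\{Z:A\succ0\}$ is a matrix ball, and it makes $\log\det A$ easy to
differentiate.

\subsection{The complex Hessian}
\begin{lemma}\label{lem:ball}
If $s>x_n$, then
$-\ddb\log\det A=(s^2-1)\Tr(A^{-1}\xi\,\bar A^{-1}\bar\xi)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:A}, $\partial_\xi A=-\xi\bar T$ and
$\bar\partial_\xi A=-T\bar\xi$. So
$-\bar\partial_\xi\log\det A=\Tr(A^{-1}T\bar\xi)$, and
\[
-\ddb\log\det A=\Tr\big(A^{-1}\xi\,(I+\bar TA^{-1}T)\,\bar\xi\big).
\]
Since $AT=T\bar A$, the inner factor equals
$(\bar A+\bar TT)\bar A^{-1}=(s^2-1)\bar A^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $Z\in\Hreg$ and a matrix $G$ as in~\eqref{eq:G}. Write each tangent vector
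at $Z$ as $\xi=G\eta G^T$, with $\eta$ complex symmetric. Substitute
$Y=GG^*=\bar GG^T$ in~\eqref{eq:metric}, and substitute the first expression
in~\eqref{eq:A} in the trace of Lemma~\ref{lem:ball}. All factors of $G$
cancel, leaving
\[
|\xi|^2=\sum_{k,l}|\eta_{kl}|^2,\qquad
4\Tr(A^{-1}\xi\,\bar A^{-1}\bar\xi)
=\sum_{k,l}\frac{|\eta_{kl}|^2}{(s-x_k)(s-x_l)} .
\]
Now apply $-4\,\ddb$ to the identity
$\log\det(2Y)+\sum_k\log(s-x_k)=\log\det A$. By~\eqref{eq:potential} and
Lemma~\ref{lem:ball}, for all $s>x_n$,
\begin{equation}\label{eq:key}
|\xi|^2+\sum_k\left(\frac{4\,\ddb x_k}{s-x_k}
+\frac{4|\partial_\xi x_k|^2}{(s-x_k)^2}\right)
=\sum_{k,l}\frac{(s^2-1)\,|\eta_{kl}|^2}{(s-x_k)(s-x_l)} .
\end{equation}
Both sides are rational in $s$, so their principal parts at $s=x_k$ agree.

\emph{The double pole} gives $4|\partial_\xi x_k|^2=(x_k^2-1)|\eta_{kk}|^2$,
that is, $|2\partial_\xi\sigma^k|=|\eta_{kk}|$ for every $\xi$. Complex linear
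forms of equal modulus are proportional, so
$2\partial_\xi\sigma^k=\theta_k\eta_{kk}$ with $|\theta_k|=1$. Thus
$\ud\sigma^k(\xi)=\operatorname{Re}(\theta_k\eta_{kk})$, and $L_k$ corresponds
to $\eta=\bar\theta_ke_ke_k^T$. These vectors are orthonormal.

\emph{The residue} gives
\[
4\,\ddb x_k=2x_k|\eta_{kk}|^2
+\sum_{l\ne k}\frac{x_k^2-1}{x_k-x_l}\,2|\eta_{kl}|^2 .
\]
Let $\eta$ run over the orthonormal basis consisting of $e_je_j^T$ and
$(e_je_l^T+e_le_j^T)/\sqrt2$, $j<l$. Summing and using~\eqref{eq:kahler}, we get
\[
\Delta x_k=2x_k+\sum_{l\ne k}\frac{x_k^2-1}{x_k-x_l} .
\]
Since $|L_k|=1$, the chain rule gives
$\Delta x_k=x_k+\sinh\sigma^k\,\Delta\sigma^k$. Solving for $\Delta\sigma^k$
yields $D_k\log h$.
\end{proof}

\subsection{The eigenvalue process}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
Each $L_l$ is a gradient of constant length, so
\begin{equation}\label{eq:geodesic}
\nabla_{L_l}L_l=\tfrac12\grad|L_l|^2=0 .
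\end{equation}
Also $L_l\sigma^k=\delta_{kl}$ is constant. Therefore
$\Hess\sigma^k(L_l,L_l)=0$. The last sum in~\eqref{eq:ito} is the trace of the
bilinear form $\Hess f(F\,\cdot,F\,\cdot)$, so it can be computed in an
orthonormal basis that contains $L_1,\dots,L_n$. For $f=\sigma^k$ it equals
\[
\Delta\sigma^k+\Big(\frac2\beta-1\Big)\sum_l\Hess\sigma^k(L_l,L_l)=D_k\log h .
\]
Moreover $F_a\sigma^k=\sqrt{2/\beta}\,\langle L_k,V_a\rangle$, because $L_k$ is
normal. Thus~\eqref{eq:ito} is exactly~\eqref{eq:sbm} for $t<\tau_\beta$, with
\[
W^k_t=\sum_a\int_0^{t\wedge\tau_\beta}\langle L_k,V_a\rangle(Z_r)\,\ud B^a_r
+B^k_t-B^k_{t\wedge\tau_\beta} .
\]
The $L_k$ are orthonormal, so $\langle W^k,W^l\rangle_t=\delta_{kl}t$. By
L\'evy's theorem, $W$ is a standard Wiener process.

The noise in~\eqref{eq:sbm} is additive and the drift is smooth on $\Sigma$.
For each continuous path $W$, the equation is therefore a locally Lipschitz ODE
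for $\sigma_t-\sqrt{2/\beta}\,W_t$. Its maximal solution is unique and is a
non-anticipating function of $W$. If $\tau_\beta<\infty$, then $\sigma(Z_t)$
eventually leaves every compact subset of $\Sigma$, because $\sigma$ is proper.
Hence $\sigma(Z_t)$ is this maximal solution.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:thm2}
The map $\sigma:\Hreg\to\Sigma$ is a proper surjective submersion, so
$v(\sigma)=\vol\OO_{\lambda(\sigma)}$ is finite, positive and smooth. Since the
$L_k$ are orthonormal, the coarea formula says that $\sigma$ pushes the
Riemannian volume forward to $v(\sigma)\,\ud\sigma$.

Let $\psi\in C_c^\infty(\Sigma)$. The vector field $(\psi/h)(\sigma)L_k$ has
compact support in $\Hreg$. By Proposition~\ref{prop:main}, its divergence is
\[
D_k(\psi/h)+(\psi/h)\,D_k\log h=(D_k\psi)/h .
\]
The divergence theorem gives $\int_\Sigma(D_k\psi)\,(v/h)\,\ud\sigma=0$ for all
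$k$ and $\psi$. As $\Sigma$ is connected, $v/h$ is a positive constant
$e^{c_n}$. \qed

\begin{remark}\label{rem:constant}
The theorem does not require the value of $c_n$, but it is easily found. Put
$\phi=\sum_k(x_k-1)$. The complement of $\Hreg$ has measure zero, being the
zero set of a nonzero real-analytic function. Substituting $p_k=t(x_k-1)$
and using the Laguerre form of Selberg's integral~\cite[Ch.~17]{Mehta}, we have
for every $t>0$
\begin{align*}
t^m\int_\HH e^{-t\phi}\,\ud\!\vol
&=e^{c_n}\int_{0<p_1<\dots<p_n}e^{-\sum_kp_k}\prod_{k<l}(p_l-p_k)\,\ud p\\
&=e^{c_n}\,2^{-n(n-1)/2}\prod_{j=1}^{n-1}j!\,.
\end{align*}
By~\eqref{eq:trace}, $\phi$ is proper and vanishes only at $\ii I$, where its
Hessian is the metric. By Laplace's method the left side tends to $(2\pi)^m$ as
$t\to\infty$. Hence
\[
e^{c_n}=\frac{2^{n(n-1)/2}\,(2\pi)^{n(n+1)/2}}{1!\,2!\cdots(n-1)!},
\]
and $c_n\sim-\frac12n^2\log n$ as $n\to\infty$.
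\end{remark}

\begin{remark}
The mean curvature vector $H$ of $\OO_\lambda$ satisfies
$\langle H,L_k\rangle=-\Delta\sigma^k$, since $\Hess\sigma^k$ has zero trace on
the normal space. For $\beta=\infty$ the normal velocity of $\OO_{\lambda_t}$
is therefore $\sum_k\dot\sigma^k_tL_k=-\frac12H$, as stated in~\cite{MY}.
\end{remark}

\section{Lifetime and absence of collisions}\label{sec:collision}
It remains to describe $\tau_\beta$. We put $\sigma^0=0$, so that reaching
$\sigma^1=0$, where~\eqref{eq:sbm} is also singular, counts as a collision. The
argument is the usual Lyapunov test. The choice of functions and the
identity~\eqref{eq:eigen} follow~\cite[\S5]{MY}.

\begin{theorem}\label{thm:3}
Almost surely on $\{\tau_\beta<\infty\}$, the process $\sigma_t$ is bounded and
$\min_{1\le k\le n}(\sigma^k_t-\sigma^{k-1}_t)\to0$ as $t\uparrow\tau_\beta$.
If $\beta\ge2$, this event has probability zero.
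\end{theorem}

\begin{proof}
The generator of~\eqref{eq:sbm} is
$\gen=\sum_k\big(\frac1\beta D_k^2+\frac12(D_k\log h)D_k\big)$. Suppose that
$f\ge0$ is smooth on $\Sigma$ and that $\gen f\le Cf$ for some $C\ge0$. Then
$e^{-Ct}f(\sigma_t)$, stopped on leaving a compact subset of $\Sigma$, is a
nonnegative supermartingale. The maximal inequality is uniform in the compact
set. So $f(\sigma_t)$ is almost surely bounded on $[0,\tau_\beta)$ when
$\tau_\beta<\infty$.

Take first $u=\sum_kx_k$. With $\gamma=n/2+1/\beta$,
\[
\gen u=\frac u\beta+\frac12\Big(u+\sum_{k<l}(x_k+x_l)\Big)=\gamma u .
\]
Thus $\sigma_t$ is bounded when $\tau_\beta<\infty$. It leaves every compact
subset of $\Sigma$, so the smallest gap tends to zero, and $h(\sigma_t)\to0$.

Next, $\sinh(j\theta)/\sinh\theta$ is a polynomial of degree $j-1$ in
$\cosh\theta$. By Vandermonde's formula, $h$ is a constant multiple of
$\det[\sinh(j\sigma^k)]_{j,k=1}^n$. Expanding the determinant shows that
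\begin{equation}\label{eq:eigen}
\sum_kD_k^2h=\kappa h,\qquad\kappa=1^2+\dots+n^2 .
\end{equation}
Consequently, for $\beta\ge2$,
\[
\gen\log h=\frac\kappa\beta
+\Big(\frac12-\frac1\beta\Big)\sum_k(D_k\log h)^2\ge0 .
\]
Each of the $m$ factors in~\eqref{eq:h} is at most $u$, so $\log h\le mu$. The
function $f=2mu-\log h$ then satisfies $f\ge mu$ and
$\gen f\le2m\gamma u\le2\gamma f$. Hence $f(\sigma_t)$ is bounded when
$\tau_\beta<\infty$, which is incompatible with $h(\sigma_t)\to0$.
\end{proof}

\end{document}
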